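# A short proof of Haydon's theorem for locally convex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komisarchik and Megrelishvili extended Haydon's characterization of Banach spaces not containing $\ell^1$ to all locally convex spaces, and localized it to a single equicontinuous set. We prove their theorem in full from textbook results, without assuming the Banach space case. The main simplification is a short proof that an affine function on a compact convex set which is continuous at one point is continuous at an extreme point.

## 1. The theorem

Let $E$ be a real locally convex space. We regard each $x\in E$ as a function on the dual $E^*$. Topological terms in $E^*$ refer to the weak\* topology unless we say "strong". The strong topology is given by the seminorms
$$p_B(\varphi)=\sup_{x\in B}|\varphi(x)|,\qquad B\subseteq E\text{ bounded},$$
and $E^{**}$ is the space of strongly continuous linear functionals on $E^*$. We write $\overline{\mathrm{co}}^{\,*}$ and $\overline{\mathrm{co}}^{\,s}$ for the weak\* and strong closed convex hulls.

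Let $\mathrm{eqc}(E^*)$ be the family of nonempty compact equicontinuous subsets of $E^*$. For $M\in\mathrm{eqc}(E^*)$, put
$$\rho_M(x)=\sup_{\varphi\in M}|\varphi(x)|.$$
This is a continuous seminorm. Conversely, by Hahn–Banach and Alaoglu, every continuous seminorm $\rho$ equals $\rho_M$ for $M=\{\varphi:|\varphi|\le\rho\}\in\mathrm{eqc}(E^*)$. The closed absolutely convex hull $D$ of $M$ lies in $\{\varphi:|\varphi|\le\rho_M\}$, so
$$D\in\mathrm{eqc}(E^*)\qquad\text{and}\qquad \rho_D=\rho_M. \tag{$*$}$$

We use the definitions of [KM].

- A bounded sequence $(x_n)$ in $E$ is an *$\ell^1$-sequence for $\rho$* if there is $\delta>0$ such that $\rho(\sum c_ix_i)\ge\delta\sum|c_i|$ for all finite real sequences $(c_i)$.
- A sequence $(x_n)$ is *independent on $M$* if there are $a<b$ such that, for all disjoint finite $P,Q\subseteq\mathbb N$, some $\varphi\in M$ satisfies $\varphi(x_n)<a$ for $n\in P$ and $\varphi(x_n)>b$ for $n\in Q$.
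- $M$ is *co-tame* if no bounded sequence in $E$ is independent on $M$. The space $E$ is *tame* if every $M\in\mathrm{eqc}(E^*)$ is co-tame.
- A real function $f$ is *fragmented on $M$* if, for every $\varepsilon>0$, every nonempty subset of $M$ has a nonempty relatively open subset $U$ with $\operatorname{diam}f(U)<\varepsilon$.

**Theorem** (Generalized Haydon Theorem, [KM, Section 10]).

**A.** *Let $M\in\mathrm{eqc}(E^*)$, and let $D$ be its closed absolutely convex hull. The following are equivalent.*

1. *$E$ contains no $\ell^1$-sequence for $\rho_M$.*
2. *$M$ is co-tame.*
3. *$K=\overline{\mathrm{co}}^{\,s}(\operatorname{ext}K)$ for every closed convex $K\subseteq D$.*
4. *$\overline{\mathrm{co}}^{\,*}N=\overline{\mathrm{co}}^{\,s}N$ for every closed $N\subseteq D$.*
5. *Every $f\in E^{**}$ is fragmented on $M$.*

**B.** *The following are equivalent.*

- (i) *$E$ contains no $\ell^1$-sequence for any continuous seminorm.*
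- (ii) *$E$ is tame.*
- (iii) *$K=\overline{\mathrm{co}}^{\,s}(\operatorname{ext}K)$ for every convex $K\in\mathrm{eqc}(E^*)$.*
- (iv) *$\overline{\mathrm{co}}^{\,*}N=\overline{\mathrm{co}}^{\,s}N$ for every $N\in\mathrm{eqc}(E^*)$.*

The proof also shows that in (4) it suffices to test closed subsets of $M$ itself.

## 2. Earlier proofs and what is new

For Banach spaces, the equivalence of (i), (iii) and (iv) is due to Haydon [H], following Odell and Rosenthal [OR] in the separable case. Local versions for Banach spaces were obtained by Saab [S], Riddle [Ri] and Talagrand [T], among others.

The central implication is (2)⇒(3). I know three routes to it.

- The proof in [KM] passes to a Banach space, applies the Davis–Figiel–Johnson–Pełczyński factorization, and then quotes Haydon's theorem.
- Haydon's own argument uses the Bishop–Phelps theorem and Choquet's theorem that the extreme points of a compact convex set form a Baire space.
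- The shortest route combines the classical Lemma 3 below with the minimum principle of Dostál and Spurný [DS] for affine functions with the point of continuity property. They take the closure $L$ of a superlevel set, find an extreme point of continuity in $L$, and finish with a planar argument. To find that point they quote a density theorem of Ghoussoub, Godefroy, Maurey and Schachermayer [GGMS, Lemma II.2]: if the continuity points of an affine function are dense in $L$, then the extreme ones are dense in $\operatorname{ext}L$.

Part A also requires passing from $M$ to $D$ and comparing (1), (2) and (5). For these steps, [KM] quotes Rosenthal's subsequence theorem [R1], a theorem of Talagrand [T], and a result of Glasner and Megrelishvili [GM, Proposition 4.19].

The theorem is not new, and for (2)⇒(3) I follow the outline of [DS]. The simplifications are these.

1. **The extreme point comes from a single minimization** (Lemma 1). We minimize a sum of nonnegative continuous affine functions. This replaces the density theorem, and it needs only one point of continuity. I have not found this argument in the literature.
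2. **The passage from $M$ to $D$ reduces to $\rho_M=\rho_D$.** Lemma 4 proves (1)⇔(2) directly by averaging over signs, without Rosenthal's subsequence theorem or Ramsey theory.
3. **The converse is an explicit construction** with periodic sets of integers (Lemma 5(b)). It needs no completion, no embedding of $\ell^1$, and no Banach space case.

The proof uses the theorems of Hahn–Banach, Alaoglu, Krein–Milman and Baire, and Zorn's lemma. It also uses Milman's converse: if $N$ and its closed convex hull $K$ are compact, then $\operatorname{ext}K\subseteq N$. Lemma 4 alone uses the Riesz representation theorem and the fact that bounded sequences in $L^2$ have weakly convergent subsequences. Everything else is proved below.

## 3. Two lemmas on convex sets

In this section $X$ is a real Hausdorff locally convex space.

**Lemma 1.** *Let $L\subseteq X$ be compact and convex, and let $f:L\to\mathbb R$ be affine. If $f$ is continuous at some point of $L$, then it is continuous at some extreme point of $L$.*

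*Proof.* Let $f$ be continuous at $p$, and let $\varepsilon>0$. The graph of $f$ is convex, and its closure in $X\times\mathbb R$ misses $(p,f(p)+\varepsilon)$. So there are $\ell\in X^*$ and $s,\gamma\in\mathbb R$ with
$$\ell(y)+sf(y)<\gamma<\ell(p)+s(f(p)+\varepsilon)\qquad(y\in L).$$
Taking $y=p$ gives $s>0$. Thus $u=(\gamma-\ell)/s$ is a continuous affine function with $f\le u$ and $u(p)<f(p)+\varepsilon$.

Applying this to both $f$ and $-f$, choose continuous affine functions $l_n\le f\le u_n$ on $L$ with $u_n(p)-l_n(p)<2^{-n}$. The function
$$h=\sum_{n\ge1}(u_n-l_n):L\to[0,\infty]$$
is affine and lower semicontinuous, and $h(p)\le1$. Its minimum set is therefore a nonempty compact face of $L$. By Krein–Milman, this face contains an extreme point $e$ of $L$. Since $h(e)<\infty$, we have $u_n(e)-l_n(e)\to0$. As $l_n\le f\le u_n$, the function $f$ is continuous at $e$. ∎

The next lemma is the simplest case of a theorem of Dubins [D].

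**Lemma 2.** *Let $K\subseteq X$ be compact and convex, let $f:X\to\mathbb R$ be linear (not necessarily continuous), and let $t\in\mathbb R$. Every extreme point $e$ of $H=K\cap\{f=t\}$ lies in $\mathrm{co}(\operatorname{ext}K)$.*

*Proof.* Since $K$ is convex,
$$V=\{v\in X: e\pm sv\in K\text{ for some }s>0\}$$
is a linear subspace. If $v\in V$ and $f(v)=0$, then $e\pm sv\in H$ for some $s>0$, so $v=0$. Hence $\dim V\le1$, and $I=K\cap(e+V)$ is a compact segment, possibly a point, containing $e$.

It suffices to show that each endpoint $p$ of $I$ is extreme in $K$. Suppose $p\pm w\in K$. Since $p-e\in V$, there is $s>0$ with $q=e-s(p-e)\in K$. Then
$$e\pm\frac{s}{1+s}\,w=\frac{q+s(p\pm w)}{1+s}\in K.$$
So $w\in V$. Hence $p\pm w\in I$, which forces $w=0$. ∎

## 4. Independent sequences

Fix $M\in\mathrm{eqc}(E^*)$. We construct independent sequences twice, both times by the following standard observation.

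**Splitting.** *Let $B\subseteq E$, let $a<b$, and let $\mathcal S$ be a nonempty family of nonempty subsets of $M$. Suppose that for any $S_1,\dots,S_m\in\mathcal S$ there is $x\in B$ such that all the sets $S_i\cap\{x<a\}$ and $S_i\cap\{x>b\}$ belong to $\mathcal S$. Then $B$ contains a sequence independent on $M$.*

Indeed, start with one member of $\mathcal S$ and split it by some $x_1$. Split both pieces by some $x_2$, all four resulting pieces by some $x_3$, and so on.

The next lemma and its proof are classical [OR, R2].

**Lemma 3.** *If $M$ is co-tame, $f\in E^{**}$, and $L\subseteq M$ is nonempty and closed, then $f|_L$ has a point of continuity.*

*Proof.* Choose a bounded absolutely convex $B\subseteq E$ with $|f|\le p_B$. On any finite set $\{\varphi_1,\dots,\varphi_m\}\subseteq E^*$, we can approximate $f$ arbitrarily well by elements of $B$. Otherwise separation in $\mathbb R^m$ would give a linear combination $\varphi$ of the $\varphi_i$ with $f(\varphi)>p_B(\varphi)$.

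Suppose $f|_L$ is nowhere continuous. Then $L$ is covered by the countably many closed sets
$$\overline{L\cap\{f<a\}}\ \cap\ \overline{L\cap\{f>b\}},\qquad a<b\text{ rational}.$$
By Baire's theorem, one of them contains a nonempty relatively open set $U\subseteq L$. Let $\mathcal S$ be the family of nonempty relatively open subsets of $U$.

Each member of $\mathcal S$ contains a point where $f<a$ and a point where $f>b$. Given finitely many members, pick two such points in each, and choose $x\in B$ satisfying the same strict inequalities at these points. Since $x$ is continuous, Splitting applies. This contradicts co-tameness. ∎

In the next lemma, the first direction is from [R1]. In the second, the use of weak limits to split sets of positive measure is borrowed from the theory of pointwise compact sets of measurable functions [F, T].

**Lemma 4.** *$M$ is co-tame if and only if $E$ contains no $\ell^1$-sequence for $\rho_M$.*

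*Proof.* Let $(x_n)$ be bounded and independent on $M$, with bounds $a<b$. Given $c_1,\dots,c_k$, choose $\varphi\in M$ with $\varphi(x_i)>b$ when $c_i\ge0$ and $\varphi(x_i)<a$ when $c_i<0$. Choose $\psi\in M$ with the opposite pattern. Then
$$2\rho_M\Big(\sum c_ix_i\Big)\ge(\varphi-\psi)\Big(\sum c_ix_i\Big)\ge(b-a)\sum|c_i|,$$
so $(x_n)$ is an $\ell^1$-sequence for $\rho_M$.

Conversely, let $(x_n)$ be an $\ell^1$-sequence for $\rho_M$ with constant $\delta$. For $\sigma\in\{\pm1\}^k$, the functional $\sum_{i\le k}c_ix_i\mapsto\delta\sum_{i\le k}\sigma_ic_i$ has norm at most $1$ on the span of $x_1,\dots,x_k$ in $C(M)$. By Hahn–Banach and Riesz, it is represented by a signed measure $\mu_\sigma$ on $M$ of norm at most $1$. The average $\nu_k=2^{-k}\sum_\sigma|\mu_\sigma|$ satisfies
$$\int|x_i-x_j|\,d\nu_k\ \ge\ 2^{-k}\sum_\sigma\delta\,|\sigma_i-\sigma_j|=\delta\qquad(i<j\le k).$$
Let $\nu$ be a weak\* cluster point of $(\nu_k)$. It is a positive measure of mass at most $1$, and $\int|x_i-x_j|\,d\nu\ge\delta$ for all $i\ne j$.

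Pass to a subsequence so that $(x_n)$ converges weakly in $L^2(\nu)$. The differences $y_n=x_{2n}-x_{2n-1}$ are bounded in $E$ and weakly null in $L^2(\nu)$. Passing to a subsequence of $(y_n)$, assume that $|y_n|$ converges weakly to a Borel function $u$. Then $\int u\,d\nu\ge\delta$, so $A=\{u>\delta/2\}$ has positive measure.

Let $\mathcal S$ be the family of Borel subsets of $A$ of positive measure. The positive and negative parts $y_n^\pm=(|y_n|\pm y_n)/2$ both converge weakly to $u/2$. So for $S\in\mathcal S$,
$$\lim_n\int_S y_n^\pm\,d\nu=\frac12\int_S u\,d\nu>\frac\delta4\,\nu(S).$$
Hence $S\cap\{y_n>\delta/4\}$ and $S\cap\{y_n<-\delta/4\}$ belong to $\mathcal S$ for all large $n$. Splitting applies with $B=\{y_n:n\in\mathbb N\}$, so $M$ is not co-tame. ∎

Part (a) of the last lemma is the usual minimal-set argument. Part (b) is a discrete form of the familiar fact that Lebesgue measure is far in norm from all finitely supported measures.

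**Lemma 5.** *Suppose $M$ is not co-tame. Then:*

- (a) *some $f\in E^{**}$ is not fragmented on $M$;*
- (b) *$\overline{\mathrm{co}}^{\,*}N\ne\overline{\mathrm{co}}^{\,s}N$ for some closed $N\subseteq M$.*

*Proof.* Let $(x_n)$ be bounded and independent on $M$, with bounds $a<b$, and put $B=\{x_n:n\in\mathbb N\}$. By compactness, for every $J\subseteq\mathbb N$ the closed set
$$M_J=\{\varphi\in M:\ \varphi(x_n)\ge b\text{ for }n\in J,\ \ \varphi(x_n)\le a\text{ for }n\notin J\}$$
is nonempty.

(a) Let $f(\varphi)$ be the limit of $\varphi(x_n)$ along a fixed free ultrafilter. Then $f$ is linear and $|f|\le p_B$, so $f\in E^{**}$. By Zorn's lemma and compactness, there is a minimal closed set $Y\subseteq M$ meeting every $M_J$.

Let $U\subseteq Y$ be nonempty and relatively open. By minimality, $Y\setminus U$ misses some $M_J$. By compactness, there is $k$ such that no point of $Y\setminus U$ satisfies the first $k$ inequalities defining $M_J$. Thus $U$ meets $M_{J'}$ whenever $J'$ agrees with $J$ on $\{1,\dots,k\}$.

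A finite such $J'$ gives a point of $U$ where $f\le a$, and a cofinite one gives a point where $f\ge b$. So $\operatorname{diam}f(U)\ge b-a$ for every such $U$.

(b) Put $C=\sup_n\rho_M(x_n)$, so that $b\le C<\infty$. Define $\eta>0$ by $\eta(C-a)=(b-a)/2$. List as $P_1,P_2,\dots$ all periodic subsets of $\mathbb N$ of density at most $\eta$. For each $j\in\mathbb N$ choose $\varphi_j\in M_{\{n\,:\,j\in P_n\}}$. Thus
$$\varphi_j(x_n)\ge b\ \text{ if }j\in P_n,\qquad \varphi_j(x_n)\le a\ \text{ if }j\notin P_n.$$
Let $N$ be the closure of $\{\varphi_j:j\in\mathbb N\}$. By $(*)$, the averages $\frac1m\sum_{j\le m}\varphi_j$ have a cluster point $\psi\in\overline{\mathrm{co}}^{\,*}N$. The density bound gives
$$\psi(x_n)\le a+\eta(C-a)=\frac{a+b}2\qquad\text{for all }n.$$

Now let $\theta$ be a convex combination of $\theta_1,\dots,\theta_k\in N$, and take an integer $q\ge k/\eta$. Closure commutes with finite unions, so each $\theta_i$ lies in the closure of $\{\varphi_j:j\equiv r_i \pmod q\}$ for some residue $r_i$. The union of these residue classes has density at most $k/q\le\eta$, so it is some $P_n$.

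For this $n$ we have $\theta_i(x_n)\ge b$ for all $i$, and hence $\theta(x_n)\ge b$. Therefore $p_B(\theta-\psi)\ge(b-a)/2$ for every $\theta\in\mathrm{co}\,N$, and $\psi\notin\overline{\mathrm{co}}^{\,s}N$. ∎

## 5. Proof of the theorem

**(1)⇔(2).** This is Lemma 4. By $(*)$, it follows that $M$ is co-tame if and only if $D$ is.

**(2)⇒(3).** Let $K\subseteq D$ be closed and convex. It is strongly closed, so it contains $\overline{\mathrm{co}}^{\,s}(\operatorname{ext}K)$. If the inclusion is proper, Hahn–Banach gives $f\in E^{**}$ and $t\in f(K)$ with
$$t>\sup f(\operatorname{ext}K).$$
Put $H=K\cap\{f=t\}$, and let $L\subseteq K$ be its weak\* closure, a nonempty compact convex set.

Since $D$ is co-tame, Lemma 3 gives a point of continuity of $f|_L$. By Lemma 1, $f|_L$ is continuous at some $e\in\operatorname{ext}L$. As $H$ is dense in $L$, we get $f(e)=t$. So $e\in H$, and $e$ is extreme in $H$ because $H\subseteq L$. By Lemma 2, $e\in\mathrm{co}(\operatorname{ext}K)$. Hence $t=f(e)\le\sup f(\operatorname{ext}K)$, a contradiction.

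**(3)⇒(4).** Let $N\subseteq D$ be closed, and put $K=\overline{\mathrm{co}}^{\,*}N\subseteq D$. Milman's converse gives $\operatorname{ext}K\subseteq N$. Therefore
$$K=\overline{\mathrm{co}}^{\,s}(\operatorname{ext}K)\subseteq\overline{\mathrm{co}}^{\,s}N\subseteq K.$$

**(4)⇒(2)** and **(5)⇒(2).** These are Lemma 5(b) and Lemma 5(a).

**(2)⇒(5).** Let $f\in E^{**}$, let $A\subseteq M$ be nonempty, and let $\varepsilon>0$. By Lemma 3, some open set $O$ meets $\overline A$ and satisfies $\operatorname{diam}f(O\cap\overline A)<\varepsilon$. This set $O$ also meets $A$.

This proves part A. By $(*)$, conditions (i)–(iv) say exactly that conditions (1)–(4), respectively, hold for every $M\in\mathrm{eqc}(E^*)$. So part B follows. ∎

## 6. Remarks

**Part B needs no measure theory.** Let $(x_n)$ be an $\ell^1$-sequence for a continuous seminorm $\rho$, with constant $\delta$. By Hahn–Banach, any assignment $x_n\mapsto\pm\delta$ extends to a functional $\varphi$ with $|\varphi|\le\rho$. So $(x_n)$ is itself independent on $\{\varphi:|\varphi|\le\rho\}$. For part B, and in particular for Haydon's original theorem, this replaces the second half of Lemma 4.

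Together with the first half of that lemma, it also proves the tame dichotomy [KM, Theorems 7.1 and 7.2]: a bounded set contains an $\ell^1$-sequence for some continuous seminorm if and only if it contains a sequence independent on some $M\in\mathrm{eqc}(E^*)$.

**The proof of Lemma 1 also gives the density theorem it replaces.** Let $Z$ be the set of extreme points of $L$ at which $f$ is continuous. Given $v\in X^*$ and $\varepsilon>0$, minimize $v+\varepsilon h$ instead of $h$. This gives $e\in Z$ with $v(e)\le v(p)+\varepsilon$. By separation, every continuity point $p$ lies in the closed convex hull of $Z$. If the continuity points are dense, that hull is $L$, and Milman's converse gives $\operatorname{ext}L\subseteq\overline Z$. This is [GGMS, Lemma II.2] in the form quoted in [DS].
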